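\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,epigraph}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tee}{\mathfrak{t}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exercise}[theorem]{Exercise}

\begin{document}
\title{$t$-structures are torsion theories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fiorenza and Loregi\`an that
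$t$-structures on a stable $\infty$-category correspond to normal torsion
theories. The proof rests on cutting a pushout square in two, and needs
neither truncation functors nor functorial factorizations. It also shows that
normality is automatic: $t$-structures correspond to all the factorization
systems whose two classes have the 3-for-2 property.
\end{abstract}

\maketitle

\section{Introduction.}
The purpose of this note is to give an elementary proof of the link between
\emph{$t$-structures} and \emph{factorization systems} found by Fiorenza and
Loregi\`an. Call a factorization system $(\E,\M)$ a \emph{torsion theory} when
both classes have the 3-for-2 property. Their theorem
\cite[Thm.~\textbf{4.14}]{FL} identifies the poset of $t$-structures on a
stable $\infty$-category with the poset of those torsion theories which
satisfy an exactness condition called \emph{normality}.

The proof in \cite{FL} builds a functorial factorization out of the truncation
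functors. It then applies, in quasicategories, a recognition theorem of
Korostenski and Tholen \cite{KT}, and identifies the resulting classes with
the help of the five lemma. A preliminary study of reflective factorization
systems compares several forms of normality. None of these tools is visible in
the statement, which suggests a question:
\begin{quote}
Can the correspondence be read directly from the definitions?
\end{quote}
It can, because of one fact (Lemma \ref{lem:factor}): given a $t$-structure
$(\C_{\ge0},\C_{<0})$, \emph{every arrow is a pushout of an arrow of
$\C_{\ge0}$ followed by a pullback of an arrow of $\C_{<0}$.} If $\E$ is
defined as the left orthogonal of the arrows of $\C_{<0}$, and $\M$ as the
right orthogonal of the arrows of $\C_{\ge0}$, then the axioms of a torsion
theory follow in a few lines, and all the tools listed above can be dropped.
The same method shows that every torsion theory is normal, so
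Theorem \ref{thm:main} is somewhat stronger than the original statement.

\medskip
\paragraph{\bf Plan of the paper.}
Sections \textbf{2} and \textbf{3} give the definitions and three formal
lemmas. Section \textbf{4} proves the theorem. The only outside input is the
basic calculus of pushouts, pullbacks and mapping spaces; no result of
\cite{FL} is assumed. Section \textbf{5}, which the proof does not need,
recovers the truncation functors and shows that 3-for-2 for one class does not
imply it for the other.

\medskip
\paragraph{\bf A look at earlier work.}
The relation between reflective subcategories and factorization systems was
worked out by Cassidy, H\'ebert and Kelly \cite{CHK}, from whom we take the
idea of forming the orthogonal of all the arrows of a subcategory. The notion
of torsion theory used here is that of Rosick\'y and Tholen, who prove a
1-categorical correspondence with torsion pairs
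\cite[Thm.~\textbf{5.2}]{RT}; for the abelian case see also
\cite[\S\textbf{6}]{GYZ}. The stable theorem is presented again in
Loregi\`an's thesis \cite{Lo}. Loregi\`an and Virili \cite{LV} recover it from
analogous theorems for triangulated categories and stable derivators, after
developing a theory of factorization systems in both settings. In
\cite{FL,Lo,LV} the correspondence is stated for normal torsion theories.

The factorization itself is not new. It is the ``simple'' factorization of
\cite{CHK} (see \cite[\textbf{4.4}]{RT}), and our diagram $(\star\star)$
occurs in the proof of \cite[Lemma \textbf{4.17}]{FL}, where it is extracted
from a diagram of truncations suggested by E.~Wofsey. What we add is that it
can be built by pushouts, one arrow at a time, and that nothing more is then
needed than a form of the usual retract argument. Our proof of normality is
modelled on the argument of Keller and Vossieck \cite{KV} that a coreflective
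subcategory closed under suspensions and extensions is half of a
$t$-structure; compare \cite[Prop.~\textbf{1.2.1.16}]{HA}.

\medskip
\paragraph{\bf Notation and conventions.}
An $\infty$-category is a quasicategory, as in \cite{HTT}. Diagrams, limits
and colimits are understood in that sense, and $\C(X,Y)$ is the mapping space.
Subcategories are full and closed under equivalence, and $\hom(\D)$ is the
class of all arrows between objects of $\D$. ``Dually'' means by the same
argument in $\C^{\mathrm{op}}$. Passing to $\C^{\mathrm{op}}$ exchanges the
two halves of a factorization system, and the two halves of a $t$-structure.

\section{Orthogonality in quasicategories.}
\epigraph{Frustra fit per plura quod potest fieri per pauciora.}
{William of Ockham, \emph{Summa logicae}}

\begin{definition}
For arrows $f\colon A\to B$ and $g\colon X\to Y$ of an $\infty$-category $\C$,
we write $f\perp g$ if the square of spaces
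\[\tag{$\star$}
\vcenter{\xymatrix{
\C(B,X)\ar[r]^{g_*}\ar[d]_{f^*} & \C(B,Y)\ar[d]^{f^*}\\
\C(A,X)\ar[r]_{g_*} & \C(A,Y)
}}
\]
is homotopy cartesian. For a class of arrows $\cS$ we put
\[
{}^\perp\cS=\{f\mid f\perp s\text{ for all }s\in\cS\},\qquad
\cS^\perp=\{g\mid s\perp g\text{ for all }s\in\cS\}.
\]
\end{definition}

The fibers of the map from $\C(B,X)$ to the homotopy pullback in $(\star)$ are
the spaces of diagonal fillers of the squares from $f$ to $g$. So $f\perp g$
says that all these spaces are contractible, as in
\cite[\S\textbf{5.2.8}]{HTT} and \cite{FL}.

\begin{definition}
A \emph{factorization system} is a pair $\fF=(\E,\M)$ of classes of arrows
such that $\E={}^\perp\M$, $\M=\E^\perp$, and every arrow is a composite $me$
with $e\in\E$ and $m\in\M$. A class of arrows is \emph{3-for-2} if, whenever
it contains two of $f$, $g$, $gf$, it contains the third.
\end{definition}

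The next two lemmas are standard. We shall use them together with their
duals.

\begin{lemma}\label{lem:closure}
Every class ${}^\perp\cS$ contains the equivalences and is closed under
composition and under pushout along any arrow. If $f\perp f$, then $f$ is an
equivalence.
\end{lemma}
\begin{proof}
If $f$ is an equivalence, so are the vertical sides of $(\star)$. The square
$(\star)$ of a composite is the vertical pasting of the squares of its
factors. For pushouts, compare vertical fibers: $f\perp g$ if and only if, for
each $u\colon A\to X$, composition with $g$ is an equivalence from the space
of extensions of $u$ along $f$ to that of $gu$. If $f'$ is the pushout of $f$
along $h$, the space of extensions of an arrow $v$ along $f'$ is naturally
equivalent to the space of extensions of $vh$ along $f$. Thus $f\perp g$
implies $f'\perp g$.

Finally, a filler of the identity square from $f$ to $f$ is a two-sided
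inverse of $f$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\C$ have a zero object, and let $\D$ be a subcategory containing it. An
arrow $f\colon A\to B$ lies in ${}^\perp\hom(\D)$ if and only if
$f^*\colon\C(B,X)\to\C(A,X)$ is an equivalence for all $X\in\D$. In
particular, ${}^\perp\hom(\D)$ is 3-for-2.
\end{lemma}
\begin{proof}
For necessity, take $g=(X\to0)$ in $(\star)$; the right column then consists
of contractible spaces. For sufficiency, a square whose vertical sides are
equivalences is cartesian. The last claim holds because equivalences of spaces
are 3-for-2.
\end{proof}

\section{Stability and $t$-structures.}
\epigraph{The way up and the way down are one and the same.}
{Heraclitus, fragment 60}

\subsection{\textsc{Pullout squares.}}
From now on $\C$ is \emph{stable}: it has a zero object $0$, finite limits and
finite colimits, and its pushout squares are the same as its pullback squares
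\cite[Prop.~\textbf{1.1.3.4}]{HA}. Following \cite{FL}, we call these squares
\emph{pullouts}. A \emph{fiber sequence} $A\to X\to B$ is a pullout
\[
\xymatrix@=6mm{A\ar[r]\ar[d] & X\ar[d]\\ 0\ar[r] & B.}
\]
When $X=0$ we write $B=A[1]$ and $A=B[-1]$.

\begin{lemma}[Cutting a pullout]\label{lem:cut}
Given a pullout as on the left, and a factorization $U\to V\to W$ of its left
side, the square is the composite of two pullouts as on the right.
\[
\xymatrix@=6mm{
U\ar[r]\ar[dd] & U'\ar[dd] && U\ar[r]\ar[d] & U'\ar[d]\\
 & && V\ar[r]\ar[d] & V'\ar[d]\\
W\ar[r] & W' && W\ar[r] & W'
}
\]
By symmetry, one can also cut along a factorization of the top side.
\end{lemma}
\begin{proof}
Push out $U\to U'$ along $U\to V$, and the result along $V\to W$. A composite
of two pushout squares is a pushout \cite[Lemma \textbf{4.4.2.1}]{HTT}. So the
outer rectangle is a pushout of $W\leftarrow U\to U'$, and can be identified
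with the given square. By stability, both small squares are also pullbacks.
\end{proof}

\subsection{\textsc{$t$-structures.}}
We use the notion of \cite{BBD} and \cite[\S\textbf{1.2.1}]{HA} in the form
adopted in \cite{FL}.

\begin{definition}\label{def:t}
A \emph{$t$-structure} is a pair $\tee=(\C_{\ge0},\C_{<0})$ of subcategories
such that
\begin{itemize}
\item[(i)] $\C(A,B)$ is contractible whenever $A\in\C_{\ge0}$ and
$B\in\C_{<0}$;
\item[(ii)] $\C_{\ge0}[1]\subseteq\C_{\ge0}$ and
$\C_{<0}[-1]\subseteq\C_{<0}$;
\item[(iii)] for each object $X$ there is a fiber sequence
$X_{\ge0}\to X\to X_{<0}$ with $X_{\ge0}\in\C_{\ge0}$ and $X_{<0}\in\C_{<0}$.
\end{itemize}
\end{definition}

The symbols $X_{\ge0}$ and $X_{<0}$ refer to any one choice of such a
sequence. No functoriality is assumed.

\begin{remark}\label{rem:zero}
Both subcategories contain $0$. Indeed, for $X=0$ the object
$X_{<0}\simeq X_{\ge0}[1]$ lies in both by (ii). Its identity is then null by
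(i), so it is a zero object.
\end{remark}

\section{$t$-structures are torsion theories.}
\epigraph{Lo bueno, si breve, dos veces bueno.}
{B.~Graci\'an, \emph{Or\'aculo manual}}

\subsection{\textsc{Normality is automatic.}}

\begin{definition}\label{def:tt}
A \emph{torsion theory} on $\C$ is a factorization system $\fF=(\E,\M)$ in
which $\E$ and $\M$ are both 3-for-2. It determines the subcategories
\[
0/\E=\{A\mid (0\to A)\in\E\},\qquad \M/0=\{B\mid (B\to0)\in\M\}.
\]
It is \emph{normal} if the following holds for every object $X$ and all
$\fF$-factorizations $X\to RX\to0$ and $0\to SX\to X$: the fiber $KX$ of
$X\to RX$ satisfies $(KX\to0)\in\E$, and the cofiber $QX$ of $SX\to X$
satisfies $(0\to QX)\in\M$.
\end{definition}

\begin{remark}\label{rem:hom}
Both $0/\E$ and $\M/0$ contain $0$. Applying 3-for-2 to $0\to A\to A'$ and to
$B\to B'\to0$ gives
\[
\hom(0/\E)\subseteq\E,\qquad \hom(\M/0)\subseteq\M.
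\]
Applying it to $0\to A\to0$ shows that either class contains $0\to A$ if and
only if it contains $A\to0$. (This is the Sator Lemma of \cite{FL}.)
\end{remark}

\begin{proposition}\label{prop:normal}
Let $(\E,\M)$ be a torsion theory on $\C$. Then $\E$ is closed under pullback
along arrows of $\M$, and $\M$ is closed under pushout along arrows of $\E$.
In particular, every torsion theory is normal.
\end{proposition}
\begin{proof}
Let $e'\colon W\to Y$ be the pullback of $e\colon X\to Z$ in $\E$ along
$m\colon Y\to Z$ in $\M$. Factor $e'\simeq nd$ with $d\in\E$ and $n\in\M$, and
cut the pullback square into two pullouts:
\[
\xymatrix@=7mm{
W\ar[r]\ar[d]_d & X\ar[d]^a\\
L\ar[r]^j\ar[d]_n & P\ar[d]^b\\
Y\ar[r]_m & Z.
}
\]
The arrow $a$ is a pushout of $d$, so $a\in\E$; as $ba\simeq e$, 3-for-2 gives
$b\in\E$. The arrow $j$ is a pullback of $m$, so $j\in\M$; as
$bj\simeq mn\in\M$, 3-for-2 gives $b\in\M$. Hence $b\perp b$, so $b$ is an
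equivalence, and so is its pullback $n$. Therefore $e'\in\E$. The second claim
is dual.

For normality, $KX\to0$ is the pullback of $(X\to RX)\in\E$ along $0\to RX$,
which lies in $\M$ by Remark \ref{rem:hom}. The condition on $QX$ is dual.
\end{proof}

\subsection{\textsc{The correspondence.}}

\begin{theorem}\label{thm:main}
Let $\C$ be a stable $\infty$-category. Every torsion theory on $\C$ is
normal, and the assignments
\[
\tee(\fF)=(0/\E,\ \M/0),\qquad
\fF(\tee)=\bigl({}^\perp\hom(\C_{<0}),\ \hom(\C_{\ge0})^\perp\bigr)
\]
are mutually inverse bijections between the (normal) torsion theories
$\fF=(\E,\M)$ and the $t$-structures $\tee=(\C_{\ge0},\C_{<0})$ on $\C$. If
$\fF,\fF'$ correspond to $\tee,\tee'$, then
\[
\M\subseteq\M'\iff \C_{<0}\subseteq\C'_{<0}\iff
\E'\subseteq\E\iff \C'_{\ge0}\subseteq\C_{\ge0}.
\]
\end{theorem}

Thus, with torsion theories ordered by their right classes, the bijection is
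an antitone equivalence of posets when $t$-structures are ordered by
$\C_{\ge0}$, and a monotone one when they are ordered by $\C_{<0}$.

The first assertion is Proposition \ref{prop:normal}. We now check that the
two assignments are well defined, and then that they are inverse.

\begin{proposition}\label{prop:t}
If $\fF$ is a torsion theory, then $\tee(\fF)$ is a $t$-structure.
\end{proposition}
\begin{proof}
Let $A\in0/\E$ and $B\in\M/0$. The relation $(0\to A)\perp(B\to0)$ says that
$\C(A,B)$ is contractible, which is (i). By Remark \ref{rem:hom}, $A\to0$ lies
in $\E$, hence so does its pushout $0\to A[1]$. Dually $B[-1]\in\M/0$, which
gives (ii). For (iii) take $KX\to X\to RX$. Here $RX\in\M/0$ by definition,
and $KX\in0/\E$ by normality and Remark \ref{rem:hom}.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\tee$ be a $t$-structure. Every arrow $f\colon X\to Y$ is a composite
$me$, where $e$ is a pushout of an arrow of $\C_{\ge0}$ and $m$ is a pullback
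of an arrow of $\C_{<0}$.
\end{lemma}
\begin{proof}
We construct three pullouts
\[\tag{$\star\star$}
\vcenter{\xymatrix@=8mm{
X_{\ge0}\ar[r]\ar[d]_s & X\ar[d]^e\\
Y_{\ge0}\ar[r]\ar[d] & P\ar[r]^m\ar[d] & Y\ar[d]\\
0\ar[r] & X_{<0}\ar[r]_r & Y_{<0}.
}}
\]
By (i), the composite $X_{\ge0}\to X\to Y\to Y_{<0}$ is null. So
$X_{\ge0}\to X\to Y$ lifts to the fiber of $Y\to Y_{<0}$, giving
$s\colon X_{\ge0}\to Y_{\ge0}$ and a commutative square from $s$ to $f$.

Cut the fiber sequence of $X$ along $X_{\ge0}\xrightarrow{s}Y_{\ge0}\to0$.
This gives the two squares on the left. The upper one is a pushout, so the
square from $s$ to $f$ induces $m\colon P\to Y$, with $me\simeq f$ and with
$Y_{\ge0}\to P\to Y$ a factorization of $Y_{\ge0}\to Y$.

Now cut the fiber sequence of $Y$ along this factorization. The new vertex is
the cofiber of $Y_{\ge0}\to P$, which is $X_{<0}$ by the lower left square.
This gives the square on the right. Thus $e$ is a pushout of $s$, and $m$ is a
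pullback of $r$.
\end{proof}

\begin{proposition}\label{prop:F}
If $\tee$ is a $t$-structure, then $\fF(\tee)$ is a torsion theory.
\end{proposition}
\begin{proof}
Put $\E={}^\perp\hom(\C_{<0})$ and $\M=\hom(\C_{\ge0})^\perp$. Both classes
are 3-for-2, by Remark \ref{rem:zero}, Lemma \ref{lem:local} and its dual.

We have $s\perp r$ for all $s\in\hom(\C_{\ge0})$ and $r\in\hom(\C_{<0})$,
because the four corners of $(\star)$ are contractible by (i). Hence
\begin{equation}\label{eq:incl}
\hom(\C_{\ge0})\subseteq\E,\qquad \hom(\C_{<0})\subseteq\M.
\end{equation}
Taking orthogonals gives $\E^\perp\subseteq\M$ and ${}^\perp\M\subseteq\E$.

By the definition of $\M$ and $\E$ we also have
$\hom(\C_{\ge0})\subseteq{}^\perp\M$ and $\hom(\C_{<0})\subseteq\E^\perp$. So
Lemmas \ref{lem:factor} and \ref{lem:closure} factor every arrow as
\[
f\simeq me,\qquad e\in{}^\perp\M\subseteq\E,\qquad m\in\E^\perp\subseteq\M.
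\]
If $f\in\M$, then $e\in\M$ by 3-for-2. Thus $e\perp e$, so $e$ is an
equivalence and $f\in\E^\perp$. Likewise, if $f\in\E$ then $m\in\E$, so $m$ is
an equivalence and $f\in{}^\perp\M$. Therefore $\M=\E^\perp$ and
$\E={}^\perp\M$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\fF=(\E,\M)$ be a torsion theory, and write $(\E_1,\M_1)$ for the torsion
theory $\fF(\tee(\fF))$. Taking orthogonals in the two inclusions of Remark
\ref{rem:hom} gives $\M\subseteq\M_1$ and $\E\subseteq\E_1$. Taking
orthogonals again gives $\E_1\subseteq\E$ and $\M_1\subseteq\M$. So
$\fF(\tee(\fF))=\fF$.

Let $\tee$ be a $t$-structure, and write $\fF(\tee)=(\E,\M)$. By
\eqref{eq:incl} we have $\C_{\ge0}\subseteq0/\E$. Conversely, let $X\in0/\E$.
The arrow $X\to X_{<0}$ is a pushout of $X_{\ge0}\to0$, so it lies in $\E$.
The composite $0\to X\to X_{<0}$ is then in $\E$, and it is in $\M$ by
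\eqref{eq:incl}. Hence $X_{<0}\simeq0$ and $X\simeq X_{\ge0}\in\C_{\ge0}$.
Dually $\M/0=\C_{<0}$. So $\tee(\fF(\tee))=\tee$.

Finally, each of the four inclusions in the statement implies the next,
cyclically. This follows from the formulas $\C_{<0}=\M/0$,
$\E={}^\perp\hom(\C_{<0})$, $\C_{\ge0}=0/\E$ and $\M=\hom(\C_{\ge0})^\perp$,
in this order.
\end{proof}

\section{Two solved exercises.}
\epigraph{Longum iter est per praecepta, breve et efficax per exempla.}
{Seneca, \emph{Epistulae morales}, 6}

The first exercise recovers the formulas by which $\fF(\tee)$ is defined in
\cite{FL}.

\begin{exercise}[Truncation functors]
Let $\fF(\tee)=(\E,\M)$. Show that the inclusion of $\C_{<0}$ has a left
adjoint $\tau_{<0}$, that the inclusion of $\C_{\ge0}$ has a right adjoint
$\tau_{\ge0}$, and that $\E$ and $\M$ consist of the arrows inverted by
$\tau_{<0}$ and by $\tau_{\ge0}$ respectively.
\end{exercise}
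\begin{proof}[Solution]
The arrow $X\to X_{<0}$ lies in $\E$, as a pushout of $X_{\ge0}\to0$. By Lemma
\ref{lem:local}, $\C(X_{<0},B)\to\C(X,B)$ is an equivalence for all
$B\in\C_{<0}$. This is the universal property of a reflection, so $\tau_{<0}$
exists. By the same lemma and adjunction, $f\in\E$ if and only if
$\C(\tau_{<0}f,B)$ is an equivalence for all $B\in\C_{<0}$. By the Yoneda
lemma, this means that $\tau_{<0}f$ is an equivalence. The rest is dual.
\end{proof}

Since normality can be omitted, one may ask whether one of the two 3-for-2
conditions can be omitted as well.

\begin{exercise}[One class is not enough]
Find a factorization system on a stable $\infty$-category in which $\M$ is
3-for-2 and $\E$ is not.
\end{exercise}
\begin{proof}[Solution]
For a set $\cS$ of arrows in a presentable $\infty$-category, the pair
$({}^\perp(\cS^\perp),\cS^\perp)$ is a factorization system
\cite[Prop.~\textbf{5.5.5.7}]{HTT}. Take the derived $\infty$-category of
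abelian groups and $\cS=\{0\to\Z/2\}$. Then $\M$ consists of the arrows
inverted by $\C(\Z/2,-)$, so it is 3-for-2, and $(\star)$ shows that
$\Z/2\to0$ lies in $\E$.

Mapping spaces between groups placed in degree $0$ are the discrete sets of
homomorphisms, so the inclusion $i\colon\Z/2\to\Z/4$ lies in $\M$. The
quotient map $\Z/4\to\Z/2$ is the pushout of $\Z/2\to0$ along $i$. It
therefore lies in $\E$, and so does the composite $\Z/4\to\Z/2\to0$. If $\E$
were 3-for-2, then $i$ would lie in $\E\cap\M$. This is impossible, because
$i$ is not an equivalence.
\end{proof}

\end{document}
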